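\documentclass[a4paper,reqno]{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb,amsfonts}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\opL}{\mathcal{L}}
\newcommand{\Kern}{\mathcal{K}}
\newcommand{\Vol}{\mathcal{V}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title[Multiplier theorem for Grushin operators]{A short proof of a sharp multiplier theorem for Grushin operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the multiplier theorem of Dall'Ara and Martini for the operators $-\Delta_x-V(x)\Delta_y$ on $\RR^{d_1}\times\RR^{d_2}$, where $V$ is a sum of functions of one variable comparable to $|x_j|^{2\sigma}$. An energy identity on the line and the Feynman--Kac formula take the place of all asymptotics for eigenfunctions and eigenvalues. The argument also gives a stronger theorem: the smoothness threshold is $(d_1+d_2)/2$ in all dimensions, the value $\sigma=1/2$ is allowed, and only one derivative of $V$ is needed.
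\end{abstract}

\maketitle

\section{Introduction}

\subsection{Setting and main result}

If $\opL$ is a nonnegative self-adjoint operator on $L^2(X)$ and $F$ is a bounded Borel function, then $F(\opL)$ is bounded on $L^2(X)$. A multiplier theorem tells how much smoothness of $F$ makes $F(\opL)$ bounded on other $L^p$ spaces. Smoothness is measured by the condition
\begin{equation}\label{eq:mh}
\sup_{t>0}\|F(t\cdot)\,\chi\|_{L^q_s}<\infty,
\end{equation}
where $L^q_s$ is the $L^q$ Sobolev space of order $s$ on $\RR$ and $\chi\in C^\infty_c((0,\infty))$ is a fixed nonzero function. The model is the Mihlin--H\"ormander theorem \cite{Hor}: for the Laplacian on $\RR^n$, condition \eqref{eq:mh} with $q=2$ and $s>n/2$ gives weak type $(1,1)$ and boundedness on $L^p$ for $1<p<\infty$.

This paper concerns the Grushin operators
\begin{equation}\label{eq:grushin}
\opL=-\Delta_x-V(x)\Delta_y\qquad\text{on }\RR^{d_1}_x\times\RR^{d_2}_y,
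\end{equation}
defined by their Dirichlet forms, where $V(x)$ is comparable to $|x|^{2\sigma}$. Two dimensions are attached to them, the topological and the homogeneous one:
\[
d=d_1+d_2,\qquad Q=d_1+(1+\sigma)d_2.
\]
Robinson and Sikora \cite{RS} proved Gaussian heat kernel bounds for $\opL$, and these yield a multiplier theorem with $q=\infty$ and $s>Q/2$. On the other hand, $\opL$ is elliptic where $x\neq0$, so by transplantation \cite{KST} the threshold cannot be less than $d/2$.

The threshold $d/2$, with $q=2$, was reached for $V(x)=|x|^2$ by Martini and Sikora \cite{MS} when $d_1\geq d_2$, and by Martini and M\"uller \cite{MM} in all dimensions. Chen and Sikora \cite{CS} reached it for $V(x)=\sum_j|x_j|$ when $d_1\geq d_2/2$. Dall'Ara and Martini \cite[Theorem 1.1]{DM} then treated $V(x)=\sum_jV_j(x_j)$ for any $\sigma>1/2$, with $q=2$ and
\[
s>D/2,\qquad D=\max\{d,(1+\sigma)d_2\}.
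\]
They assume that each $V_j$ is even, convex and $C^3$ off the origin, and that, for $t>0$,
\[
V_j(t)\simeq tV_j'(t)\simeq t^{2\sigma},\qquad t^2|V_j''(t)|+t^3|V_j'''(t)|\lesssim t^{2\sigma}.
\]
In the plane ($d_1=d_2=1$) the same authors later obtained the threshold $d/2$ for a much larger class of coefficients \cite{DM1,DM2}. We know of no proof of the theorem of \cite{DM} in its full range other than the original one.

Our assumptions are as follows. For some $\sigma\geq1/2$ and $\kappa\geq1$,
\begin{equation}\label{eq:V}
V(x)=\sum_{j=1}^{d_1}V_j(x_j),\qquad
\kappa^{-1}|t|^{2\sigma}\leq V_j(t)\leq\kappa|t|^{2\sigma},\qquad
|V_j'(t)|\leq\kappa|t|^{2\sigma-1},
\end{equation}
where the $V_j:\RR\to\RR$ are locally Lipschitz and the last inequality holds almost everywhere.

\begin{thm}\label{thm:main}
Let $\opL$ be given by \eqref{eq:grushin} and \eqref{eq:V}. Let $s>d/2$, and let $F:\RR\to\CC$ be a bounded Borel function.
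\begin{enumerate}[label=(\roman*)]
\item\label{en:i} If $\supp F\subseteq[1/2,2]$ and $F\in L^2_s$, then
\[
\sup_{t>0}\|F(t\opL)\|_{1\to1}\leq C_s\|F\|_{L^2_s}.
\]
\item\label{en:ii} If \eqref{eq:mh} holds with $q=2$, then, for $1<p<\infty$,
\begin{align*}
\|F(\opL)\|_{p\to p}&\leq C_{s,p}\sup_{t>0}\|F(t\cdot)\,\chi\|_{L^2_s},\\
\|F(\opL)\|_{L^1\to L^{1,\infty}}&\leq C_{s}\sup_{t>0}\|F(t\cdot)\,\chi\|_{L^2_s}.
\end{align*}
\item\label{en:iii} If $\alpha>(d-1)/2$ and $1\leq p\leq\infty$, then $\sup_{t>0}\|(1-t\opL)_+^\alpha\|_{p\to p}<\infty$.
\end{enumerate}
\end{thm}

The relation with earlier results is the following.
\begin{enumerate}
\item The coefficients of \cite{DM} satisfy \eqref{eq:V}, and $d\leq D$. Hence Theorem \ref{thm:main} contains \cite[Theorem 1.1]{DM}.
\item The threshold is sharp for all $d_1$, $d_2$ and $\sigma$. This answers the first open question in \cite[Section 1.3]{DM}, and removes the restriction on the dimensions in \cite{CS}.
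\item The planar results of \cite{DM1,DM2} are not contained in ours. They also cover $\sigma<1/2$, and coefficients that are not comparable to a power.
\end{enumerate}

\subsection{Ingredients of the proof and their origins}

The Fourier transform in $y$ turns $\opL$ into the Schr\"odinger operators $H_\eta=-\Delta_x+|\eta|^2V$. The proof in \cite{DM} follows each eigenvalue and eigenfunction of $H_\eta$ as $\eta$ varies. It uses Olver's approximation by Airy functions, a virial estimate, Riesz transforms of all orders, the Bohr--Sommerfeld formula and the separation of transition points. We use none of these.

Here is an outline of what we do instead. Let $F$ be supported near $1$, normalized in $L^2$, and smooth at scale $1/R$. Consider the part of the kernel of $F(\opL)$ where $|\eta|\simeq N^{-\sigma}$, in the main case $1\leq N\leq R$. It is concentrated where $|x|\lesssim N$, and it has two further properties.
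\begin{enumerate}
\item Its squared $L^2$ norm is at most about $N^{-\sigma d_2}R/N$. This needs only a bound for spectral clusters of width $1/N$, which comes from an energy identity.
\item It is concentrated where $|y-y'|\lesssim RN^\sigma$. This comes from differentiating $e^{-H_\eta}$ in $\eta$, and needs no regularity of $V$.
\end{enumerate}
By Cauchy--Schwarz, its squared $L^1$ norm should then be at most about
\[
N^{d_1}\cdot(RN^\sigma)^{d_2}\cdot N^{-\sigma d_2}R/N=N^{d_1-1}R^{d_2+1}\leq R^d.
\]
The factor $R/N$ is the price of not resolving individual eigenvalues, and the localization in $x$ pays for it.

The individual devices have a history. The energy is Sonin's function \cite[\S7.31]{Sz}. It is applied to eigenfunctions in \cite[Section 3]{DM2}, and Proposition \ref{prp:line} is a version for clusters of the weakest bound there. Cluster bounds are used to obtain $L^2$ Sobolev conditions in \cite{CoS,DOS}. Weights in $x$ that are controlled by the operator come from \cite{Heb93,MS}, and weights in $y$ from \cite{MM}. For $V(x)=|x|^2$, Niedorf \cite{Nie} uses a closely related truncation in $\eta$ and the rescaled Euclidean geometry of the resulting pieces. Expanding $F$ in exponentials of the heat operator is a method of Dixmier \cite{Dix} and Hebisch \cite{Heb95}. Interpolating a sharp estimate with a crude one of high order goes back to Mauceri and Meda \cite{MaMe}. Derivatives of the functional calculus in a parameter also appear in the recent work of Han and Yang \cite{HY} on the Engel group, where they are estimated by other means.

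Apart from textbook facts, we quote only the geometry and heat kernel bounds of \cite{RS} and the general theory of operators with such bounds. Both are stated in Section \ref{ss:prelim}, and both play the same role in \cite{DM}. No result of \cite{DM} is used.

\subsection{Open questions}

With $q=\infty$ in place of $q=2$, our proof works for every measurable $V\simeq|x|^{2\sigma}$ and every $\sigma>0$ (Remark \ref{rem:rough}). For $q=2$ it leaves two questions.
\begin{enumerate}
\item Can the decomposition of $V$ in \eqref{eq:V} be dropped? The kernel estimates use it only through Proposition \ref{prp:cluster}.
\item Does Theorem \ref{thm:main} hold for $0<\sigma<1/2$ in all dimensions?
\end{enumerate}

\subsection{Structure of the paper}

Section \ref{s:schr} proves the cluster bound on the line. Section \ref{s:family} contains the two estimates that we need for the family $H_\eta$. Section \ref{s:grushin} converts them into kernel bounds and proves Theorem \ref{thm:main}.

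\subsection{Notation}

The integral kernel of an operator $T$ is $\Kern_T$. We write $A\lesssim B$ for $A\leq CB$, and $A\simeq B$ for $A\lesssim B\lesssim A$. The constant $C$ may depend on $d_1,d_2,\sigma,\kappa$, on the constants in \eqref{eq:tail} below, and on the parameters shown as subscripts.

\section{Schr\"odinger operators}\label{s:schr}

Let $W:\RR^n\to[0,\infty)$ be continuous and tend to $\infty$ at infinity. Then $H=-\Delta+W$ has an orthonormal basis of real continuous eigenfunctions $\psi_k$, with eigenvalues $0\leq E_k\to\infty$. For $x\in\RR^n$ define the measure
\[
\mu^H_x=\sum_k\psi_k(x)^2\,\delta_{E_k}.
\]
If $F$ is bounded and compactly supported, then
\begin{equation}\label{eq:column}
\Kern_{F(H)}(\cdot,x)=\sum_kF(E_k)\psi_k(x)\psi_k,\qquad
\|\Kern_{F(H)}(\cdot,x)\|_2^2=\int|F|^2\,d\mu^H_x.
\end{equation}
The Feynman--Kac formula \cite[Section 6]{Sim} states that
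\begin{equation}\label{eq:FK}
\Kern_{e^{-H}}(x,x')=g(x-x')\;\mathbb{E}_{x,x'}\exp\Bigl(-\int_0^1W(\omega(t))\,dt\Bigr).
\end{equation}
Here $g(x)=(4\pi)^{-n/2}e^{-|x|^2/4}$, and $\mathbb{E}_{x,x'}$ is the expectation for a probability measure on continuous paths $\omega$ (the Brownian bridge) that does not depend on $W$. In particular,
\begin{equation}\label{eq:mass}
\mu_x^H([0,2])\leq e^2\,\Kern_{e^{-H}}(x,x)\leq e^2.
\end{equation}
On the line, short sets have small mass unless they are close to the value $W(x)$.

\begin{prp}[cluster bound on the line]\label{prp:line}
Let $n=1$ and $h>0$. Suppose that $W$ is locally Lipschitz and $|W'|\leq h(1+W)$ almost everywhere. If $S\subseteq[0,2]$ has diameter at most $h$, then
\[
|\lambda-W(x)|\,\mu^H_x(S)\leq15h\qquad\text{for all }\lambda\in S,\ x\in\RR.
\]
\end{prp}

\begin{proof}
Let $X\subseteq C^2(\RR)$ be the real span of the $\psi_k$ with $E_k\in S$. For $v\in X$,
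\begin{equation}\label{eq:form}
\|v'\|_2^2+\int Wv^2\leq2\|v\|_2^2,\qquad
\|v\|_\infty^2\leq2\|v\|_2\|v'\|_2\leq3\|v\|_2^2.
\end{equation}
We show that $|\lambda-W|u^2\leq15h$ everywhere, for each $u\in X$ with $\|u\|_2=1$. The proposition follows by taking $u$ proportional to $\sum_{E_k\in S}\psi_k(x)\psi_k$, since then $u(x)^2=\mu^H_x(S)$.

The function $f=(H-\lambda)u$ lies in $X$ and $\|f\|_2\leq h$. Set
\[
\Theta=(u')^2+(\lambda-W)u^2.
\]
Since $u''=(W-\lambda)u-f$, we have $\Theta'=-W'u^2-2fu'$. By \eqref{eq:form}, $\Theta$ is integrable and $\|\Theta'\|_1\leq3h+2\sqrt2\,h$. Hence $|\Theta|\leq6h$ everywhere.

It remains to bound $u'$. At a point where $u''=0$ we have $(W-\lambda)u=f$, so at such a point
\[
(u')^2=\Theta+fu\leq6h+\|f\|_\infty\|u\|_\infty\leq9h.
\]
As $u'\in L^2$, the function $|u'|$ takes arbitrarily small values on every half-line. Each nonzero value of $|u'|$ is therefore at most its value at some local maximum point, where $u''=0$. Thus $(u')^2\leq9h$ everywhere, and $|\lambda-W|u^2\leq|\Theta|+(u')^2\leq15h$.
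\end{proof}

\section{Families of Schr\"odinger operators}\label{s:family}

From now on $V$ satisfies \eqref{eq:V}. For $\eta\in\RR^{d_2}\setminus\{0\}$ and $N>0$, let
\[
H_\eta=-\Delta_x+|\eta|^2V,\qquad
\Omega_N=\{\eta:1/(4N)\leq|\eta|^{1/\sigma}\leq1/N\}.
\]
Note that $|\Omega_N|\simeq N^{-\sigma d_2}$. We state the two results of this section and then prove them.

\begin{prp}[averaged cluster bound]\label{prp:cluster}
Let $h\geq1/N$, and let $I\subseteq[1/8,2]$ be an interval of length at most $h$. Then, for all $x\in\RR^{d_1}$,
\[
\int_{\Omega_N}\mu_x^{H_\eta}(I)\,d\eta\lesssim N^{-\sigma d_2}\,h\log(2+1/h).
\]
\end{prp}

\begin{prp}[derivatives in the parameter]\label{prp:deriv}
Let $F$ be smooth and supported in $[1/8,2]$, let $x'\in\RR^{d_1}$, and put $k_\eta=\Kern_{F(H_\eta)}(\cdot,x')$. Then $\eta\mapsto k_\eta$ is a smooth map into $L^2(\RR^{d_1})$, and for all multi-indices $\gamma$,
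\[
\|\partial_\eta^\gamma k_\eta\|_2\lesssim_\gamma|\eta|^{-|\gamma|}\,\|F\|_{L^2_{|\gamma|+1}}.
\]
\end{prp}

\subsection{Proof of the averaged cluster bound}

Fix $\lambda\in I$. We first show that, for $\eta\in\Omega_N$,
\begin{equation}\label{eq:pointwise}
\mu_x^{H_\eta}(I)\lesssim\frac{h}{h+\delta},\qquad\text{where }\delta=\bigl|\lambda-|\eta|^2V(x)\bigr|.
\end{equation}
If $\delta\leq2h$, this follows from \eqref{eq:mass}. So assume that $\delta>2h$.

Let $W_j=|\eta|^2V_j$ and $a=|\eta|^{1/\sigma}\leq h$. Because $2\sigma\geq1$,
\[
|W_j'(t)|\leq\kappa a\,|at|^{2\sigma-1}\leq\kappa a\,(1+|at|^{2\sigma})\leq\kappa^2h\,(1+W_j(t)).
\]
Thus Proposition \ref{prp:line} applies to $-\partial_t^2+W_j$, with $\kappa^2h$ in place of $h$. Let $\mu_j$ be the measure of this operator at the point $x_j$. Separation of variables gives
\[
\mu_x^{H_\eta}(I)=(\mu_1\otimes\dots\otimes\mu_{d_1})\bigl(\{(\lambda_1,\dots,\lambda_{d_1})\in[0,2]^{d_1}:\lambda_1+\dots+\lambda_{d_1}\in I\}\bigr).
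\]
At each point of this set, $|\sum_j(\lambda_j-W_j(x_j))|\geq\delta-h\geq\delta/2$, so that
\[
|\lambda_j-W_j(x_j)|\geq\delta/(2d_1)\qquad\text{for some }j.
\]
Fix $j$ and the variables $\lambda_i$ with $i\neq j$. The $\lambda_j\in[0,2]$ that satisfy this inequality and $\sum_i\lambda_i\in I$ form a set $S$ of diameter at most $h$. Proposition \ref{prp:line}, applied with any point of $S$, gives $\mu_j(S)\lesssim h/\delta$. Integrating in the other variables by \eqref{eq:mass} and summing over $j$, we obtain \eqref{eq:pointwise}.

Now integrate \eqref{eq:pointwise} over $\Omega_N$. Where $v=|\eta|^2V(x)$ lies outside $[\lambda/2,2\lambda]$, we have $\delta\geq1/16$, so the integrand is $\lesssim h$. On the rest of $\Omega_N$ we use polar coordinates, with $v$ as the radial variable. This part contributes at most a constant times
\[
N^{-\sigma d_2}\int_{\lambda/2}^{2\lambda}\frac{h}{h+|\lambda-v|}\,\frac{dv}{v}\lesssim N^{-\sigma d_2}\,h\log(2+1/h),
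\]
which proves Proposition \ref{prp:cluster}.\qed

\subsection{Proof of the derivative bound}

Let $A_\eta=e^{-H_\eta}$. Since the Gaussian is a Schwartz function, scaling shows that $|\partial_\eta^\gamma e^{-c|\eta|^2}|\lesssim_\gamma|\eta|^{-|\gamma|}$ uniformly in $c\geq0$. Taking $c=\int_0^1V(\omega(t))\,dt$ in \eqref{eq:FK}, we get
\[
|\partial_\eta^\gamma\Kern_{A_\eta}(x,x')|\lesssim_\gamma|\eta|^{-|\gamma|}\,g(x-x').
\]
As $g\in L^1\cap L^2$, the operator $A_\eta$ and the function $a_\eta=\Kern_{A_\eta}(\cdot,x')$ depend smoothly on $\eta$ in the operator norm and in $L^2$ respectively, and
\begin{equation}\label{eq:A}
\|\partial_\eta^\gamma A_\eta\|_{2\to2}+\|\partial_\eta^\gamma a_\eta\|_2\lesssim_\gamma|\eta|^{-|\gamma|}.
\end{equation}
For $t\in\RR$ the operator $e^{itA_\eta}$ is unitary, and Duhamel's formula reads
\[
\partial_{\eta_j}e^{itA_\eta}=it\int_0^1e^{irtA_\eta}\,(\partial_{\eta_j}A_\eta)\,e^{i(1-r)tA_\eta}\,dr.
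\]
By Leibniz' rule and induction on $|\gamma|$, it follows that
\begin{equation}\label{eq:exp}
\|\partial_\eta^\gamma e^{itA_\eta}\|_{2\to2}\lesssim_\gamma(1+|t|)^{|\gamma|}\,|\eta|^{-|\gamma|}.
\end{equation}
Write $F(\lambda)=G(e^{-\lambda})e^{-\lambda}$, with $G$ smooth and supported in $[e^{-2},e^{-1/8}]$. Then
\[
k_\eta=G(A_\eta)a_\eta=\frac1{2\pi}\int_\RR\widehat G(t)\,e^{itA_\eta}a_\eta\,dt.
\]
Proposition \ref{prp:deriv} now follows from \eqref{eq:A} and \eqref{eq:exp}, because
\[
\int_\RR|\widehat G(t)|\,(1+|t|)^{|\gamma|}\,dt\lesssim_\gamma\|G\|_{L^2_{|\gamma|+1}}\lesssim_\gamma\|F\|_{L^2_{|\gamma|+1}}
\]
by the Cauchy--Schwarz inequality and a change of variable.\qed

\section{Kernel estimates and proof of Theorem \ref{thm:main}}\label{s:grushin}

\subsection{Preliminaries}\label{ss:prelim}

For $z=(x,y)$ and $z'=(x',y')$ in $\RR^{d_1}\times\RR^{d_2}$, put
\[
\varrho(z,z')=|x-x'|+\min\Bigl\{|y-y'|^{1/(1+\sigma)},\frac{|y-y'|}{(|x|+|x'|)^\sigma}\Bigr\}.
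\]

\begin{prp}[{\cite[Proposition 5.1 and Corollary 6.6]{RS}}]\label{prp:RS}
Let $V$ be measurable and comparable to $|x|^{2\sigma}$, with $\sigma>0$. Then $\varrho$ is comparable to a distance on $\RR^d$. If $\Vol(z,r)$ is the Lebesgue measure of the ball with centre $z$ and radius $r$, then there are $b,C>0$ such that, for all $r>0$ and $\lambda\geq1$,
\[
\Vol(z,\lambda r)\leq C\lambda^Q\,\Vol(z,r),\qquad
|\Kern_{\exp(-r^2\opL)}(z,z')|\leq C\,\Vol(z',r)^{-1}e^{-b\varrho(z,z')^2/r^2}.
\]
\end{prp}

The next statement holds for every nonnegative self-adjoint operator on a metric measure space with these two properties. It collects standard consequences of the methods of \cite{Heb95,DOS}. Part \ref{en:a} is \cite[Theorem 6.1]{Mar} combined with Sobolev's embedding, and part \ref{en:b} is \cite[Theorem 2.1]{DM1}.

\begin{thm}\label{thm:general}
\begin{enumerate}[label=(\alph*)]
\item\label{en:a} Let $\beta\geq0$ and $s>\beta+(Q+1)/2$. For all continuous $F$ supported in $[-2,2]$ and all $r>0$,
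\begin{equation}\label{eq:tail}
\esssup_{z'}\int(1+\varrho(z,z')/r)^\beta\,|\Kern_{F(r^2\opL)}(z,z')|\,dz\leq C_{\beta,s}\|F\|_{L^2_s}.
\end{equation}
\item\label{en:b} Let $q\in[2,\infty]$ and $\varsigma\geq1/q$. Suppose that, for all $s>\varsigma$ and all continuous $F$ supported in $[1/4,1]$,
\begin{equation}\label{eq:goal}
\sup_{t>0}\|F(t\opL)\|_{1\to1}\leq C_s\|F\|_{L^q_s}.
\end{equation}
Then, for all $s>\varsigma$, the bound \eqref{eq:goal} extends to all continuous $F$ supported in $[-1,1]$, and to the $L^p$ operator norm for $1\leq p\leq\infty$. Moreover, the two estimates in Theorem \ref{thm:main}\ref{en:ii} hold, with $L^q_s$ in place of $L^2_s$, for all $F$ that are continuous on $(0,\infty)$ and vanish at $0$.
\end{enumerate}
\end{thm}

Our task is thus to prove \eqref{eq:goal} with $q=2$ and $\varsigma=d/2$. \emph{It is enough to consider $t=1$.} Indeed, the dilation $(x,y)\mapsto(rx,r^{1+\sigma}y)$ multiplies $\varrho$ by $r$, and conjugates $r^2\opL$ to the Grushin operator with coefficient $r^{-2\sigma}V(r\cdot)$. That operator satisfies \eqref{eq:V} and \eqref{eq:tail} with the same constants as $\opL$, and our estimates depend on $V$ only through these constants.

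\subsection{Two weighted Plancherel estimates}

Let $R\geq2$ and $m\geq1$ be integers. In this subsection $F$ is a smooth function with
\begin{equation}\label{eq:F}
\supp F\subseteq[1/8,2],\qquad\|F\|_{L^2_j}\leq R^j\quad\text{for }j=0,\dots,m+1.
\end{equation}
Fix $z'=(x',y')$ and let $k_\eta=\Kern_{F(H_\eta)}(\cdot,x')$. The Fourier transform in $y$ decomposes $\opL$ into the operators $H_\eta$, so for almost every $z'$,
\[
K(x,y):=\Kern_{F(\opL)}((x,y'+y),z')=(2\pi)^{-d_2}\int k_\eta(x)\,e^{i\eta\cdot y}\,d\eta.
\]
Choose a smooth $\theta\geq0$, supported in $\Omega_1$, with $\sum_{N\in2^\ZZ}\theta(N^\sigma\eta)=1$ for $\eta\neq0$. Then $K=\sum_{N\in2^\ZZ}K_N$ in $L^2$, where
\[
K_N(x,y)=(2\pi)^{-d_2}\int_{\Omega_N}\theta(N^\sigma\eta)\,k_\eta(x)\,e^{i\eta\cdot y}\,d\eta.
\]
By scaling, $H_\eta\gtrsim-\Delta_x+|\eta|^2|x|^{2\sigma}\gtrsim|\eta|^{2/(1+\sigma)}$ as quadratic forms. Hence $k_\eta=0$ for large $\eta$, and $K_N=0$ unless $N\gtrsim1$.

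\begin{prp}\label{prp:plancherel}
Let $w_1=(1+|x|/N)^{1/2}$ and $w_2=(1+|y|/(RN^\sigma))^m$. Then
\begin{align}
\|w_1K_N\|_2^2&\lesssim N^{-\sigma d_2}\,(1+R/N)\log R,\label{eq:w1}\\
\|w_2K_N\|_2^2&\lesssim_mN^{-\sigma d_2}\,R^2.\label{eq:w2}
\end{align}
\end{prp}

\begin{proof}
For $\eta\in\Omega_N$ we have $w_1^2\lesssim1+|\eta|^2V$, because $2\sigma\geq1$. Therefore
\begin{equation}\label{eq:weight}
\|w_1k_\eta\|_2^2\lesssim\langle(1+H_\eta)k_\eta,k_\eta\rangle\leq3\|k_\eta\|_2^2.
\end{equation}
Divide $[1/8,2]$ into $2R$ intervals $I$ of equal length. On each of them,
\[
\sup_I|F|^2\lesssim R\int_I|F|^2+R^{-1}\int_I|F'|^2,
\]
so $\sum_I\sup_I|F|^2\lesssim R$ by \eqref{eq:F}. Plancherel's theorem in $y$, \eqref{eq:weight}, \eqref{eq:column} and Proposition \ref{prp:cluster} with $h=1/R+1/N$ now give
\[
\|w_1K_N\|_2^2\lesssim\sum_I\sup_I|F|^2\int_{\Omega_N}\mu_{x'}^{H_\eta}(I)\,d\eta\lesssim R\,N^{-\sigma d_2}\,h\log R.
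\]
This is \eqref{eq:w1}. Next, for $|\gamma|\leq m$, Plancherel's theorem and Proposition \ref{prp:deriv} give
\[
\|y^\gamma K_N\|_2^2\lesssim\int_{\Omega_N}\bigl\|\partial_\eta^\gamma\bigl(\theta(N^\sigma\eta)k_\eta\bigr)\bigr\|_2^2\,d\eta
\lesssim_mN^{-\sigma d_2}\,N^{2\sigma|\gamma|}R^{2|\gamma|+2},
\]
and \eqref{eq:w2} follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

The two estimates combine into an $L^1$ bound.

\begin{prp}\label{prp:L1}
Let $0<\eps<1$ and $m=\lceil2Q/\eps\rceil$. If $F$ is smooth and satisfies \eqref{eq:F}, then
\[
\|F(\opL)\|_{1\to1}\lesssim_\eps R^{(1+\eps)d/2+2\eps}.
\]
\end{prp}

\begin{proof}
We must bound $\|K\|_1$ for almost every $z'$. Put $\ell=R^{1+\eps}$, $M=\ell+|x'|$ and
\[
B=\{(x,y):|x-x'|\leq\ell,\ |y|\leq\ell\,(2M)^\sigma\}.
\]
Outside $B$ we have $\varrho((x,y'+y),z')>\ell$. So \eqref{eq:tail}, with $\beta=m-Q$ and $s=m$, yields
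\[
\|K\|_{L^1(B^c)}\lesssim_\eps\ell^{\,Q-m}R^m=R^{(1+\eps)Q-\eps m}\leq1.
\]
On $B$ we estimate each $K_N$ separately.

If $N>M$, then $N>R$, and \eqref{eq:w1} gives
\begin{equation}\label{eq:large}
\|K_N\|_{L^1(B)}^2\leq|B|\,\|K_N\|_2^2\lesssim\ell^d\,(M/N)^{\sigma d_2}\log R.
\end{equation}

If $N\leq M$, we use H\"older's inequality in the form
\[
\|K_N\|_{L^1(B)}^2\leq\|w_1K_N\|_2^{2(1-\eps)}\,\|w_2K_N\|_2^{2\eps}\int_Bw_1^{-2(1-\eps)}w_2^{-2\eps}.
\]
Since $2\eps m>d_2$, the integral of $w_2^{-2\eps}$ in $y$ is $\lesssim_\eps(RN^\sigma)^{d_2}$. The integral in $x$ is at most
\[
\int_{|x-x'|\leq\ell}(N/|x|)^{1-\eps}\,dx\lesssim_\eps\ell^{d_1}(N/M)^{1-\eps}.
\]
Indeed, if $|x'|\geq2\ell$, then $|x|\simeq M$ on the domain of integration. Otherwise $M\simeq\ell$, and we integrate over $|x|\leq3\ell$, using $1-\eps<d_1$. Inserting \eqref{eq:w1} and \eqref{eq:w2}, we find that the powers $N^{\pm\sigma d_2}$ cancel and
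\begin{equation}\label{eq:small}
\|K_N\|_{L^1(B)}^2\lesssim_\eps\ell^d\,R^{2\eps}\Bigl(\frac{N+R}{M}\Bigr)^{1-\eps}\log R.
\end{equation}

Finally, take square roots in \eqref{eq:large} and \eqref{eq:small} and sum over the dyadic $N\gtrsim1$. There are $O(\log R)$ terms with $N\leq R$, and $(N+R)/M\leq2$ in each of them. The terms with $R<N\leq M$ and those with $N>M$ are dominated by geometric series. Hence $\|K\|_{L^1(B)}\lesssim_\eps\ell^{d/2}R^\eps(\log R)^{3/2}$, which suffices.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $s>d/2$, and let $F\in L^2_s$ be continuous and supported in $[1/4,1]$. Fix $\phi\in C_c^\infty((1/8,2))$ equal to $1$ on $[1/4,1]$. For $R=2,4,8,\dots$ put $F_R=\phi\,P_RF$, where $P_R$ is the Fourier projection onto the frequencies $R/2<|\tau|\leq R$ (onto $|\tau|\leq2$ if $R=2$). Then $F=\sum_RF_R$ in $L^2_s$, hence uniformly, and
\[
\|F_R\|_{L^2_j}\lesssim_{j,s}R^{j-s}\|F\|_{L^2_s}\qquad(j=0,1,2,\dots).
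\]
Choose $\eps\in(0,1)$ with $(1+\eps)d/2+2\eps<s$. Proposition \ref{prp:L1}, applied to suitable multiples of the $F_R$, gives
\[
\|F(\opL)\|_{1\to1}\lesssim_s\sum_RR^{(1+\eps)d/2+2\eps-s}\,\|F\|_{L^2_s}\lesssim_s\|F\|_{L^2_s}.
\]
This proves \eqref{eq:goal} for $q=2$ and $\varsigma=d/2$.

For $F$ continuous on $(0,\infty)$ with $F(0)=0$, part \ref{en:i} is \eqref{eq:goal} applied to $F(2\cdot)$, and part \ref{en:ii} follows from Theorem \ref{thm:general}\ref{en:b}. So does part \ref{en:iii}, since $(1-\lambda)_+^\alpha$ agrees on $[0,\infty)$ with a function that is supported in $[-1,1]$ and lies in $L^2_s$ for all $s<\alpha+1/2$.

A Borel function as in \ref{en:i} or \ref{en:ii} agrees almost everywhere on $(0,\infty)$ with a continuous one, because $s>1/2$. It remains to see that changing $F$ on a null set $S$ does not change $F(\opL)$. The eigenvalues of $-\partial_t^2+\xi V_j$ are simple, and are analytic in $\xi>0$ with derivative $\int V_j\psi^2>0$, where $\psi$ is the normalized eigenfunction \cite[Chapter VII, \S4]{Kato}. Each eigenvalue of $H_\eta$ is a sum of such functions, evaluated at $\xi=|\eta|^2$. Hence the spectrum of $H_\eta$ misses $S$ for almost every $\eta$, and the spectral projection of $\opL$ on $S$ is zero.
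\end{proof}

\begin{rem}\label{rem:rough}
Suppose only that $V$ is measurable and comparable to $|x|^{2\sigma}$, with $\sigma>0$. Proposition \ref{prp:deriv} and its proof are unchanged. Put $a=\min\{1,2\sigma\}$ and $w_1=(1+|x|/N)^{a/2}$. Then \eqref{eq:weight} still holds, and with \eqref{eq:mass} it gives $\|w_1K_N\|_2^2\lesssim N^{-\sigma d_2}\|F\|_\infty^2$. If we assume $\|F\|_{C^j}\leq R^j$ in \eqref{eq:F}, the proof of Proposition \ref{prp:L1} goes through with $(N/M)^a$ in place of $(N+R)/M$ in \eqref{eq:small}. Using smooth projections $P_R$, we obtain \eqref{eq:goal} with $q=\infty$ and $\varsigma=d/2$, and so the conclusions of Theorem \ref{thm:general}\ref{en:b} for these values.
\end{rem}

\end{document}
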